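\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\amax}{\hat\alpha}
\newcommand{\amin}{\check\alpha}
\newcommand{\E}{\mathbf{E}}

\title{The Exact Price of Anarchy of Congestion Games\\ with Non-Uniform Altruism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider atomic congestion games in which player $i$ gives weight $\alpha_i$ to the social cost and weight $1-\alpha_i$ to his own. For linear delays and at least three players, we determine the price of anarchy for every vector of altruism levels. It depends only on the three largest levels and is at most $(5+4\amax)/(2+\amax)\le 3$, where $\amax$ is the largest one. Earlier upper bounds were as large as $7$ and $4$. For polynomial delays of any degree, we find the optimal bound in terms of the extreme altruism levels, in closed form: a mixed population is never worse than a uniform population of level $\amax$. This principle fails for general classes of delay functions. All our upper bounds hold for coarse correlated equilibria and no-regret play, and all are attained by pure Nash equilibria.
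\end{abstract}

\section{Introduction}

The users of a road or a computer network differ in how much they care about the congestion they cause. Chen, de Keijzer, Kempe and Sch\"afer \cite{CKKS} model this by giving each player $i$ an altruism level $\alpha_i\in[0,1]$. If all levels equal $\alpha$, the price of anarchy of linear congestion games is $(5+4\alpha)/(2+\alpha)$ \cite{Car}. For unequal levels, with maximum $\amax$ and minimum $\amin$, Chen et al.\ prove the upper bound
\begin{equation}\label{eq:old}
\frac{5+2\amax+2\amin}{2-\amax+2\amin}.
\end{equation}
This suggests that diversity is costly: the bound is at most $3$ for uniform populations, but it is $7$ when selfish and entirely altruistic players meet. They also ask what happens for polynomial delays.

We show that for linear and polynomial delays, diversity costs nothing in the worst case.
\begin{enumerate}\itemsep0pt
\item For \emph{linear delays}, \eqref{eq:old} can be replaced by $(5+4\amax)/(2+\amax)$ (Theorem~\ref{thm:lin}). This is smaller whenever $\amin<\amax$, and no better bound in terms of $\amax$ and $\amin$ exists. We then compute the price of anarchy of each individual altruism vector with $n\ge3$ entries (Theorem~\ref{thm:exact}).
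\item For \emph{polynomial delays} of each degree $d$, we give a closed formula $\rho_d(\amax)$, which is again the optimal bound in terms of $\amax$ and $\amin$ (Theorem~\ref{thm:poly}).
\item For \emph{general delays} there is no such theorem. We exhibit a class in which a mixed population is strictly worse than every uniform one (Example~\ref{ex:general}).
\end{enumerate}

The proofs add up the players' equilibrium conditions with unequal weights. For the bounds in terms of $\amax$, we choose the weights so that all players, whatever their altruism, perceive the same cost at one critical load. Equal weights cannot give our results (Remark~\ref{rem:equal}).

\bigskip\noindent\textbf{Related Work.~~}
To our knowledge, the best earlier bound for non-uniform altruism is due to Bil\`o \cite{Bilo13}. With $v_i=\alpha_i/(1+\alpha_i)$, it reads $(5+2\hat v-3\check v)/(2-\hat v)$, which is $4$ for $\amax=1$ and $\amin=0$. In this notation, Theorem~\ref{thm:lin} gives $(5-\hat v)/(2-\hat v)$. If a player may care about different players to different degrees, the answer is $17/3$ \cite{Bilo13,RS}. Kleer and Sch\"afer \cite{KS} extend the uniform linear case to other perceptions of load.

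For polynomial delays and selfish players, Aland et al.\ \cite{Aland} found the exact price of anarchy. Our formula reduces to theirs at $\amax=0$, and, like theirs, it is governed by two consecutive loads. When all players perceive costs in the same way, the price of anarchy can be computed by a linear program \cite{CPM}. Paccagnan et al.\ \cite{PCFM} did so for $d\le6$ under marginal cost tolls, which correspond to uniform altruism $1$. With non-uniform altruism and nonlinear delays, pure Nash equilibria need not exist \cite{HS}, which is one reason to bound coarse equilibria. In nonatomic games, Brown \cite{Brown} showed that mixing altruists with selfish players can be harmful.

Smoothness arguments are due to Roughgarden \cite{Rough}. Player-specific weights are the dual variables of Bil\`o's primal-dual method \cite{Bilo12}, and Bil\`o \cite{Bilo14} proved that this method is exact in a setting that includes ours. The resulting linear program has exponentially many constraints. Our contribution is to solve it.

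\section{Preliminaries}

A congestion game has players $N=[n]$, facilities $E$, strategy sets $\Sigma_i\subseteq2^E$ and delay functions $\ell_e$. Let $x_e(s)$ be the number of users of $e$ in the profile $s$. The direct cost of player $i$ is $C_i(s)=\sum_{e\in s_i}\ell_e(x_e(s))$, and the social cost is $C=\sum_iC_i$. In the \emph{$\alpha$-altruistic game}, player $i$ minimizes $C_i^\alpha=(1-\alpha_i)C_i+\alpha_iC$.

Delays are nonnegative real combinations of a finite set $\mathcal B$ of positive nondecreasing functions on the positive integers. \emph{Polynomial games of degree $d$} have $\mathcal B=\{1,x,\dots,x^d\}$, and \emph{linear games} are the case $d=1$. For a delay function $b$ and a level $a$, write
\[
b^{(a)}(x)=b(x)+a(x-1)\bigl(b(x)-b(x-1)\bigr)\ \ge\ b(x),
\]
with $b^{(a)}(1)=b(1)$. Then, with $x_e=x_e(s)$,
\begin{equation}\label{eq:dev}
C_i^\alpha(s_i^*,s_{-i})-C_i^\alpha(s)=\sum_{e\in s_i^*\setminus s_i}\ell_e^{(\alpha_i)}(x_e+1)-\sum_{e\in s_i\setminus s_i^*}\ell_e^{(\alpha_i)}(x_e).
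\end{equation}

\subsection{Equilibrium Concepts}

A distribution over profiles $s$ is a \emph{coarse equilibrium} if \eqref{eq:dev} has nonnegative expectation for all $i$ and all $s_i^*\in\Sigma_i$. Pure Nash, mixed Nash and correlated equilibria are special cases. Given $\mathcal B$ and $\alpha$, the \emph{price of anarchy} is the least $\rho$ such that $\E[C(s)]\le\rho\min C$ for every coarse equilibrium of every game in the class.

\subsection{Weighted Smoothness}

\begin{definition}
A pair $(w,\rho)$ with $w\in\mathbb R^n_{\ge0}$ is a \emph{certificate} if for all $b\in\mathcal B$ and $S,O\subseteq N$, writing $x=|S|$, $y=|O|$ and $g_i=w_ib^{(\alpha_i)}$,
\begin{equation}\label{eq:cert}
xb(x)+\sum_{i\in O\setminus S}g_i(x+1)-\sum_{i\in S\setminus O}g_i(x)\le\rho\,yb(y).
\end{equation}
Here $0\cdot b(0)=0$.
\end{definition}

The next proposition is a case of the main result of \cite{Bilo14}. We include its short proof.

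\begin{proposition}\label{prop:lp}
The price of anarchy is the least $\rho$ that occurs in a certificate, and it is attained by a pure Nash equilibrium. It also bounds the average social cost of no-regret play, up to an additive $o(1)$.
\end{proposition}

\begin{proof}
Fix profiles $s,s^*$. For each facility, apply \eqref{eq:cert} with $S$ and $O$ its sets of users in $s$ and $s^*$. Multiplying by the coefficients of the delay functions and adding gives
\begin{equation}\label{eq:smooth}
C(s)+\sum_iw_i\bigl(C_i^\alpha(s_i^*,s_{-i})-C_i^\alpha(s)\bigr)\le\rho\,C(s^*).
\end{equation}
Take $s^*$ optimal, and average over a coarse equilibrium or a no-regret sequence. This proves the upper bounds.

Minimizing $\rho$ over certificates is a finite linear program. It is feasible (take $w_i=1$ and $\rho$ large) and bounded (take $S=O$). Let $\rho^*$ be its value. By duality there are numbers $z_{b,S,O}\ge0$ with $\sum z\,yb(y)=1$, $\sum z\,xb(x)=\rho^*$, and, for each $i$,
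\[
\sum_{(b,S,O):\,i\in O\setminus S}z\,b^{(\alpha_i)}(x+1)\ \ge\sum_{(b,S,O):\,i\in S\setminus O}z\,b^{(\alpha_i)}(x).
\]
Create a facility with delay $z_{b,S,O}\,b$ for each triple. Player $i$ chooses between $s_i$, the facilities with $i\in S$, and $s_i^*$, those with $i\in O$. By \eqref{eq:dev}, $s$ is a pure Nash equilibrium. Moreover, $C(s)=\rho^*$ and $C(s^*)=1$.
\end{proof}

\begin{lemma}\label{lem:easy}
Suppose that all $w_i\ge1$.
\begin{enumerate}\itemsep0pt
\item[(a)] Condition \eqref{eq:cert} holds if $y=0$. If also all $w_i\le\rho$, it holds if $x=0$ or $b$ is constant.
\item[(b)] If all $g_i$ are nondecreasing, then \eqref{eq:cert} follows from
\begin{equation}\label{eq:simple}
xb(x)+y\,g_i(x+1)-x\,g_{i'}(x)\le\rho\,yb(y)\qquad\text{for all }i,i'\in N.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $g_i\ge b$ and $g_i(1)=w_ib(1)$. For (b), add the nonnegative terms $g_i(x+1)-g_i(x)$, $i\in S\cap O$, to the left side of \eqref{eq:cert}.
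\end{proof}

\begin{remark}\label{rem:equal}
In \cite{CKKS}, the \emph{robust} price of anarchy is the best bound obtainable from \eqref{eq:smooth} with all $w_i$ equal. We improve the resulting guarantee for coarse equilibria and no-regret play, but not this equal-weight quantity, which can be as large as $17/3$. To see this, take facilities with delays $2x$ and $x$. In $s$, two selfish players use both and a third uses only the second. In $s^*$, they are used only by a fourth player, who has level $1$. The differences \eqref{eq:dev} add up to zero, while $C(s)=17$ and $C(s^*)=3$.
\end{remark}

\section{Linear Congestion Games}

We begin with the direct replacement of \eqref{eq:old}. For $b(x)=x$ we have $b^{(a)}(x)=1+(1+a)(x-1)$.

\begin{theorem}\label{thm:lin}
The price of anarchy of $\alpha$-altruistic linear congestion games is at most $\frac{5+4\amax}{2+\amax}$.
\end{theorem}

\begin{proof}
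Let $\rho\in[\frac52,3]$ be this number, and let $w_i=3/(2+\alpha_i)\in[4-\rho,\frac32]$. By Lemma~\ref{lem:easy}, it suffices to check \eqref{eq:simple} for $b(x)=x$ and $x,y\ge1$. Here $g_i(x)=3(x-1)-w_i(x-2)$, so $g_i(2)=3$ for every player.

For $x=1$, the left side is at most $\rho+3(y-1)\le\rho y^2$. For $x\ge2$, we have $g_i(x+1)\le(\rho-1)x+4-\rho$ and $g_{i'}(x)\ge\frac32x$. So we need
\[
\tfrac12x^2-(\rho-1)xy+\rho y^2-(4-\rho)y\ge0.
\]
For $y=1$, this expression is $(x-2)(\frac x2+2-\rho)\ge0$. For $y\ge2$, use $y\le y^2/2$ and minimize over real $x$. This gives the lower bound $\frac12y^2(5\rho-5-\rho^2)\ge0$.
\end{proof}

\begin{remark}
The model of \cite{Car,Bilo13} also allows levels above $1$. If $\amax\ge1$, take $\rho=2+\amax$ and $w_i=\rho/(2+\alpha_i)$. The case $x=1$ is immediate. The case $x\ge2$ follows from $(\frac\rho2-1)x^2-(\rho-1)xy+(\rho-1)y^2\ge0$, a form with discriminant $(\rho-1)(3-\rho)\le0$. So the price of anarchy is at most $2+\amax$, which is again the uniform value from \cite{Car}.
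\end{remark}

Theorem~\ref{thm:lin} is tight when three players have level $\amax$. This is a special case of the following exact result.

\begin{theorem}\label{thm:exact}
Let $n\ge3$ and $1\ge\alpha_1\ge\dots\ge\alpha_n\ge0$, and put $r_i=\frac{2+\alpha_i}{5+3\alpha_i}$. The price of anarchy of $\alpha$-altruistic linear congestion games equals the largest of
\[
\rho_1=\frac{7+2\alpha_1}3,\qquad
\rho_2=\frac{7+2\alpha_1-(5+3\alpha_1)r_2}2,\qquad
\rho_3=4-\frac{3(r_1+r_2+r_3-1)}{r_2+2r_3-2r_1}.
\]
\end{theorem}

Note that $\frac38\le r_1\le\dots\le r_n\le\frac25$, and write $r=r_1+r_2+r_3$. For $b(x)=x$, let $t_i=g_i(2)=(2+\alpha_i)w_i$. Then
\[
g_i(3)=t_i/r_i-t_i\qquad\text{and}\qquad w_i=(3r_i-1)\,t_i/r_i .
\]
The proof rests on the following system in a single variable $Z$, in which $m=\rho-1+(3r_1-1)Z$:
\begin{align}
Z&\ge5+3\alpha_1,\label{eq:Z0}\\
Z&\le\rho-4+r_1Z+2m&&\text{i.e., }(3-7r_1)Z\le3\rho-6,\label{eq:Z1}\\
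Z&\le\rho-4+(r_1+r_2)Z+m&&\text{i.e., }(2-4r_1-r_2)Z\le2\rho-5,\label{eq:Z2}\\
Z&\le\rho-4+rZ&&\text{i.e., }(r-1)Z\ge4-\rho.\label{eq:Z3}
\end{align}
The coefficients of $Z$ in the right-hand column are nonnegative. The two lower bounds on $Z$ are $Z_0=5+3\alpha_1$ and $Z_1=(4-\rho)/(r-1)$. Substitution shows that $Z_0$ satisfies \eqref{eq:Z1} iff $\rho\ge\rho_1$, that $Z_0$ satisfies \eqref{eq:Z2} iff $\rho\ge\rho_2$, and that $Z_1$ satisfies \eqref{eq:Z2} iff $\rho\ge\rho_3$.

\begin{lemma}\label{lem:Z}
Let $\rho=\max\{\rho_1,\rho_2,\rho_3\}$ and $Z=\max\{Z_0,Z_1\}$. Then \eqref{eq:Z0}--\eqref{eq:Z3} hold, $r_1Z\le m$, and $2\rho+1\le Z\le8$.
\end{lemma}

\begin{proof}
Conditions \eqref{eq:Z0}, \eqref{eq:Z2} and \eqref{eq:Z3} are clear. If $Z=Z_0$, then \eqref{eq:Z1} holds, and $r_1Z\le m$ reads $1+\alpha_1\le\rho-1$, which follows from $\rho\ge\rho_1$. If $Z=Z_1$, then \eqref{eq:Z3} is an equality, so \eqref{eq:Z2} gives $r_3Z\le m$. This implies both \eqref{eq:Z1} and $r_1Z\le m$.

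Next, $Z_0\le8$ and $Z_1\le3/(r_2+2r_3-2r_1)\le3/r_2\le8$. If $\rho=\rho_3$, then $Z_1=3/(r_2+2r_3-2r_1)$. In this case $Z_1\ge2\rho+1$ is equivalent to $8r_1\ge1+r_2+4r_3$, which is true. Otherwise $\rho\le(5+\alpha_1)/2$, and it suffices to show $Z\ge6+\alpha_1$. For $\alpha_1\ge\frac12$, use $Z\ge Z_0$. For $\alpha_1\le\frac12$, use $r-1\le r_1-\frac15$ to get
\[
Z_1\ge\frac{5(3-\alpha_1)(5+3\alpha_1)}{2(5+2\alpha_1)}\ge6+\alpha_1,
\]
where the last step is equivalent to $19\alpha_1^2+14\alpha_1\le15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Lower bound.} Let $(w,\rho)$ be a certificate, and set $Z=\rho-4+t_1+t_2+t_3$. We apply \eqref{eq:cert} with $b(x)=x$.
\begin{itemize}\itemsep0pt
\item For $h\in\{1,2,3\}$, the sets $S=\{1,2,3\}\setminus\{h\}$ and $O=\{h\}$ give $t_h\le r_hZ$. In particular, $w_1\le(3r_1-1)Z=Z/Z_0$.
\item The sets $S=\{1\}$ and $O=\emptyset$ give $w_1\ge1$, and hence \eqref{eq:Z0}.
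\item For $h\in\{2,3\}$, the sets $S=\{1\}$ and $O=\{h\}$ give $t_h\le\rho-1+w_1\le m$.
\end{itemize}
Inserting these bounds into the definition of $Z$ yields \eqref{eq:Z1}--\eqref{eq:Z3}. Therefore $\rho\ge\max\{\rho_1,\rho_2,\rho_3\}$.

\emph{Upper bound.} Take $\rho$ and $Z$ from Lemma~\ref{lem:Z}. We have $\rho\ge\rho_2\ge\frac52$. Also $\rho\le3$, by the lower bound and Theorem~\ref{thm:lin}. Define the weights by $t_i=\min\{r_iZ,m\}$. Then
\[
r_1Z=t_1\le\dots\le t_n\le\tfrac{16}5,\qquad 1\le w_1\le w_i\le t_i/2\le\rho,\qquad m=\rho-1+w_1 .
\]
By \eqref{eq:Z1}--\eqref{eq:Z3},
\begin{equation}\label{eq:three}
Z\le\rho-4+t_1+t_2+t_3.
\end{equation}
By Lemma~\ref{lem:easy}, only $b(x)=x$ with $x,y\ge1$ remains. If $x=1$, the left side of \eqref{eq:simple} is at most $1+ym-w_1=\rho y+(y-1)(w_1-1)\le\rho y^2$.

Let $x\ge2$. Let $\bar t$ be the mean of the $t_i$ over $S$, and put $\beta=\bar t-(5-\rho)/2$. We claim that
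\begin{equation}\label{eq:enter}
g_h(x+1)\le1+\beta x\quad(h\notin S),\qquad g_h(x)\le1+\beta x\quad(h\in S).
\end{equation}
For distinct $h,i,j$, inequality \eqref{eq:three} gives $g_h(3)\le Z-t_h\le\rho-4+t_i+t_j$. If $h\notin S$, averaging over pairs in $S$ gives $g_h(3)\le1+2\beta$. Since $g_h$ is affine and $g_h(1)\ge1$, the first claim follows. If $h\in S$ and $x\ge3$, apply the first claim to $S\setminus\{h\}$. This gives $g_h(x)\le1+\beta(x-1)+\bar t-t_h$, and $\bar t-t_h\le\bar t-2\le\beta$. If $h\in S$ and $x=2$, then $g_h(2)\le2\bar t-2\le1+2\beta$. This proves \eqref{eq:enter}.

Moreover, $g_i(x)=t_i(x-1)-w_i(x-2)\ge t_ix/2$. So the left side of \eqref{eq:cert} is at most $x^2+y(1+\beta x)-\bar tx^2/2$. With $v=\bar t-2\in[0,\frac65]$ and $\kappa=(\rho-1)/2\in[\frac34,1]$, it remains to show that
\[
D:=\tfrac12vx^2-(\kappa+v)xy+\rho y^2-y\ge0.
\]
For $x=2$, we have $D=(y-1)(\rho y-2v)\ge0$. For $x\ge3$, inequality \eqref{eq:three} and $Z\ge2\rho+1$ give $\bar t\ge(\rho+5)/3$, that is, $v\ge\frac23\kappa\ge\frac12$. If $y=1$, then $D=(x-2)(vx/2-\kappa)\ge0$. If $y\ge2$, using $y\le y^2/2$ and minimizing over real $x$ gives $D\ge y^2\bigl(v-(\kappa-v)^2\bigr)/(2v)$. This is nonnegative because $|\kappa-v|\le\frac12$.
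\end{proof}

In particular, a single player of level $1$ already produces the largest possible value.

\begin{example}
Facilities $f,g,h$ have delay $x$, and facility $e$ has delay $3x$. Player~1 has level $1$ and chooses between $\{f\}$ and $\{e,g,h\}$. Players 2 and 3 are selfish. Player~2 chooses between $\{g\}$ and $\{f\}$, and player~3 between $\{h\}$ and $\{f\}$. The first strategies have social cost $3$. The second strategies have social cost $9$, and they form a pure Nash equilibrium, since every player is indifferent.
\end{example}

\section{Polynomial Congestion Games}

Fix $d\ge1$ and $a\in[0,1]$, and let
\[
F(x)=(1-a)x^d+a\bigl(x^{d+1}-(x-1)^{d+1}\bigr).
\]
Let $k$ be the largest positive integer with $F(k+1)\ge kF(k)$. Put
\[
K=k+1,\qquad A=F(K)-kF(k)\ge0,\qquad B=KF(K)-F(K+1)>0,
\]
and define
\[
\rho_d(a)=\max\Bigl\{k^{d+1}+A,\ \frac{Bk^{d+1}+AK^{d+1}}{A+B}\Bigr\}.
\]

\begin{theorem}\label{thm:poly}
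If $\alpha_i\le a$ for all $i$, the price of anarchy of $\alpha$-altruistic polynomial congestion games of degree $d$ is at most $\rho_d(a)$. Equality holds if at least $k+2$ players have level $a$, regardless of the other levels.
\end{theorem}

For example, $\rho_2(a)=8+(1+4a)\max\{1,19/(12+13a)\}$. For $d=1,2,3,4$, the values $\rho_d(1)$ are $3$, $13$, $631/11$ and $391$. They agree with the values computed in \cite{PCFM} for uniform populations, and they now bound all populations.

For $d=1$ we have $k=1$ and $\rho_1(a)=(5+4a)/(2+a)$, so the statement follows from the previous section. From now on $d\ge2$. Then $k\ge2$, because $F(3)\ge(3/2)^dF(2)$.

For $b(x)=x^j$, we have
\[
b^{(\alpha_i)}(x)=x^j\bigl(1+\alpha_i\theta_j(x)\bigr),\qquad\text{where }\theta_j(x)=(x-1)\bigl(1-(1-1/x)^j\bigr).
\]
This function is nondecreasing and concave in $j$, and $\theta_0=0$. It is also concave in $x\ge1$, since $x(1-1/x)^{j+1}$ is convex. Being nonnegative as well, it is nondecreasing in $x$. Put $\varphi=1+a\theta_d$, so that $F(x)=x^d\varphi(x)$ and $1\le\varphi(x)\le x$. Let
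\[
u=\max\Bigl\{1,\frac{K^{d+1}-k^{d+1}}{A+B}\Bigr\},\qquad c=u\varphi(K),\qquad w_i=\frac{c}{1+\alpha_i\theta_d(K)}\in[u,c].
\]
Then $\rho:=\rho_d(a)=k^{d+1}+uA\ge K^{d+1}-uB$, with equality if $u>1$. We will show that $(w,\rho)$ is a certificate.

It is convenient to divide by $c$. Define
\begin{gather*}
\gamma=1-\frac1c,\qquad\sigma=\frac\rho c,\qquad\eta=\frac\sigma{K^d},\qquad\Delta=1-\frac{\varphi(k)}{\varphi(K)},\qquad R=\Bigl(\frac Kk\Bigr)^d,\qquad P=\Bigl(\frac{K+1}K\Bigr)^d,\\
W(x)=\frac{F(x+1)}{x^d\varphi(K)},\qquad H(t)=\gamma t+\sigma t^{-d}.
\end{gather*}
The two relations for $\rho$ become
\begin{align}
&\eta=1-\tfrac kR(\gamma-\Delta),\quad\text{equivalently}\quad H(k)=R+k\Delta,\label{eq:Hk}\\
&H(K)=K\gamma+\eta\ge W(K),\quad\text{with equality if }u>1.\label{eq:HK}
\end{align}
The conditions $A\ge0$ and $B>0$, together with the concavity of $\varphi$, give
\begin{equation}\label{eq:basic}
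R\ge k(1-\Delta),\qquad P\le W(K)<K,\qquad W(K)\le P(1+\Delta),\qquad
0\le\Delta\le\frac{\varphi(K)-1}{k\varphi(K)}\le\min\Bigl\{\frac\gamma k,\frac1K\Bigr\}.
\end{equation}
In particular, $\eta\le1$ and $K\gamma\ge P-1>0$. So $H$ is strictly convex on $t>0$, with minimizer $\lambda=(d\sigma/\gamma)^{1/(d+1)}$.

The main step is to bound $H(\lambda)$ from below (Lemma~\ref{lem:young}). We prepare it with three estimates.

\begin{lemma}\label{lem:kd}
We have $d\ge k$. Moreover, $d(d+3)\ge2K^2$ unless $(d,k)$ is $(2,2)$ or $(4,3)$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $R\ge k^2/K$, that is, $(1+1/k)^{d+1}\ge k$. For $k=3,4,5$ this forces $d\ge3,6,8$, respectively. The pair $(d,k)=(3,3)$ is impossible, since $F(4)-3F(3)=-17-3a$ for $d=3$. This settles $k\le5$. For $k\ge6$, use $d+1\ge k\ln k\ge\sqrt2K$ and $d(d+3)\ge(d+1)^2$.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have $\sigma\ge\max\{K^{d-1},k^d\}$.
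\end{lemma}

\begin{proof}
We must show that $\eta\ge1/K$ and $\eta\ge1/R$.

Suppose that $u=1$. Then $\gamma-\Delta=(\varphi(k)-1)/\varphi(K)$. From \eqref{eq:Hk} and $R\ge k\varphi(k)/\varphi(K)$, we obtain both $\eta\ge1/\varphi(k)\ge1/k$ and $R\eta\ge k/\varphi(K)$. The first bound suffices if $R\ge k$. If $R<k$, then $\varphi(K)\le K-k/R<k$, and the second bound gives $R\eta>1$.

Suppose that $u>1$, and let $Q=RK/k$. Eliminating $\gamma$ from \eqref{eq:Hk} and \eqref{eq:HK} gives
\[
(Q-1)\eta=Q-W(K)+K\Delta\ge Q-P+(K-P)\Delta\ge R/k+(K-P)\Delta,
\]
where we used $P<R$. Since $P<K$, it follows that $\eta\ge R/(KR-k)>1/K$. If $R\ge k$, then $R/(KR-k)\ge1/R$, because $(R-1)(R-k)\ge0$. If $R<k$, then $K-P\ge1$ and $\Delta\ge1-R/k$, so $(Q-1)\eta\ge1$. In this case $Q-1<R$, and again $\eta\ge1/R$.
\end{proof}

\begin{lemma}\label{lem:up}
We have $H(K+1)\ge H(K)$.
\end{lemma}

\begin{proof}
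The claim is that $\gamma\ge\eta(1-1/P)$. Let $\nu=(k-1)/R$. By \eqref{eq:Hk} and $\Delta\le\gamma/k$, we have $\eta\le1-\nu\gamma$. Then \eqref{eq:HK} gives $\gamma(K-\nu)\ge P-1$. It suffices to show $\gamma\bigl(P+\nu(P-1)\bigr)\ge P-1$, and this follows if $P(1+\nu)\ge K$. Since $P/R=(1-1/K^2)^d$,
\[
P(1+\nu)\ge1+\frac dK+\frac{d(d-1)}{2K^2}+(K-2)\Bigl(1-\frac d{K^2}\Bigr)=K-1+\frac{d(d+3)}{2K^2}.
\]
By Lemma~\ref{lem:kd}, only two pairs $(d,k)$ remain. For these we check the claim in the form $c-1\ge\rho\,\bigl(K^{-d}-(K+1)^{-d}\bigr)$.

For $(2,2)$, we have $c=u(1+\frac{10}9a)$, $\rho=8+u(1+4a)$ and $u\ge19/(12+13a)$. The claim reads $u(137+132a)\ge200$. It holds because $2603+2508a\ge2400+2600a$.

For $(4,3)$, we have $c\ge u(1+2a)$, $\rho=243+u(13+135a)$ and $u\ge781/(412+759a)$. As $4^{-4}-5^{-4}<1/400$, it suffices that $u(387+665a)\ge643$. This holds because $781\cdot387>643\cdot412$ and $781\cdot665>643\cdot759$.
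\end{proof}

\begin{lemma}\label{lem:young}
The function $W$ is decreasing, $\lambda\ge k$, and $H(\lambda)\ge W(K+1)$.
\end{lemma}

\begin{proof}
We have
\[
\varphi(K)W(x)=(1-a)(1+1/x)^d+a(d+1)\int_0^1(1+\xi/x)^d\,\mathrm d\xi .
\]
So $-(\ln W)'(x)$ is the mean of $d\xi/(x(x+\xi))$ under a distribution on $[0,1]$ that consists of an increasing density and an atom at $1$. Under this distribution, $\xi$ has mean at least $\frac12$. Hence $-(\ln W)'(x)\ge d/(2x(x+1))$, and integration gives
\begin{equation}\label{eq:drop}
W(K+1)\le W(K)\exp\Bigl(-\frac d{2(K+1)^2}\Bigr).
\end{equation}

Lemmas~\ref{lem:kd} and~\ref{lem:sigma} give $\lambda^{d+1}\ge dk^d\ge k^{d+1}$, and Lemma~\ref{lem:up} gives $\lambda\le K+1$. Thus $\lambda\in[q,q+1]$ for some $q\in\{k,K\}$. Furthermore, $H\ge W(K)$ at each of the points $k$, $K$ and $K+1$. This follows from \eqref{eq:Hk} with $R=W(k)$, from \eqref{eq:HK}, and from Lemma~\ref{lem:up}.

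Let $Y$ be a random variable with values $q^{d+1}$ and $(q+1)^{d+1}$ and mean $\lambda^{d+1}$. Put $\tau=d/(d+1)$. Then
\[
\lambda^dH(\lambda)=\E[\sigma+\gamma Y]\ge W(K)\,\E[Y^\tau].
\]
We now argue as in the proof of Hoeffding's lemma. The second derivative of $M(z)=\ln\E[Y^z]$ is a variance of $\ln Y$. So it is at most $\frac14(d+1)^2\ln^2(1+1/q)$. Since $M(0)=0$ and $\ln^2(1+1/q)\le1/(q(q+1))$,
\[
M(\tau)\ge\tau M(1)-\frac d8\ln^2\Bigl(1+\frac1q\Bigr)\ge d\ln\lambda-\frac d{8kK}.
\]
Therefore $H(\lambda)\ge W(K)\exp(-d/(8kK))$. Now compare with \eqref{eq:drop}, using $(K+1)^2\le4kK$ for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\emph{Upper bound.} By Lemma~\ref{lem:easy}, it suffices to verify \eqref{eq:simple} for $b(x)=x^j$ with $0\le j\le d$, $x\ge0$ and $y\ge1$.

First let $x<k$, or let $x=k$ and $j<d$. Then $g_i(x+1)\le c(x+1)^j\le\rho$ by Lemma~\ref{lem:sigma}. Since $xg_{i'}(x)\ge x^{j+1}$, inequality \eqref{eq:simple} holds.

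In the other cases, put $t=x/y$ and divide \eqref{eq:simple} by $cyx^j$. It becomes
\[
U-tL\le\sigma t^{-j},\qquad\text{where }U=\frac{g_i(x+1)}{cx^j}\text{ and }L=\frac1c\Bigl(\frac{g_{i'}(x)}{x^j}-1\Bigr).
\]
If $x=k$ and $j=d$, then $U=R$ and $L\ge\gamma-\Delta$. As $t\le k\le\lambda$, we have $H(t)\ge H(k)\ge R+t\Delta$, which is what we need.

Now let $x\ge K$. We reduce degree $j$ to degrees $0$ and $d$ by convexity. The expression
\[
U=\frac{w_i}c\bigl((1+\alpha_ix)(1+1/x)^j-\alpha_ix\bigr)
\]
is convex in $j$. At $j=0$ it is at most $1$. At $j=d$ it is at most $W(x)$, because $\theta_d(x+1)\ge\theta_d(K)$ and $\alpha_i\le a$. Also, $\theta_j(x)\ge\frac jd\theta_d(K)$ and $w_{i'}\ge1$, so $L\ge\frac jd\gamma$. It therefore suffices to prove
\begin{equation}\label{eq:final}
\frac jd\bigl(W(x)-\gamma t\bigr)+\frac{d-j}d\le\sigma t^{-j}.
\end{equation}

Suppose that $x=K$. If $t<1$, the left side is at most $W(K)<K\le\sigma$, and we are done. Otherwise $t=K$ or $1\le t\le K/2\le k$. In both cases $H(t)\ge W(K)$, so $W(K)-\gamma t\le\sigma t^{-d}\le\sigma t^{-j}$. If $j<d$, then also $1\le\sigma t^{-j}$ by Lemma~\ref{lem:sigma}. Together these give \eqref{eq:final}.

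Suppose that $x\ge K+1$, and put $\omega=\gamma/d$. Then $\sigma=\omega\lambda^{d+1}$. Lemma~\ref{lem:young} gives $W(x)\le W(K+1)\le H(\lambda)=(d+1)\omega\lambda$. By the arithmetic-geometric mean inequality and $e^z\ge1+z$,
\[
j\omega t+\sigma t^{-j}\ge(j+1)\,\omega\lambda^{(d+1)/(j+1)}\ge\omega\lambda\bigl(j+1+(d-j)\ln\lambda\bigr).
\]
Hence the right side of \eqref{eq:final} exceeds the left side by at least
\[
\frac{d-j}d\bigl(\omega\lambda(1+d\ln\lambda)-1\bigr)\ge\frac{d-j}d\Bigl(W(K+1)\,\frac{1+d\ln k}{1+d}-1\Bigr).
\]
For $k\ge3$, this is nonnegative because $W(K+1)\ge1$. For $k=2$, it is nonnegative because $W(K+1)\ge(5/4)^2$ and $\frac{25}{16}\ln2>1$.

\emph{Lower bound.} Let $(w',\rho')$ be any certificate. Fix $k+2$ players of level $a$, and let $\bar w$ be their mean weight. For $b(x)=x^d$, average \eqref{eq:cert} over all disjoint sets $S,O$ of these players with given sizes. The sizes $(1,0)$, $(k,1)$ and $(K,1)$ give
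\[
\bar w\ge1,\qquad\rho'\ge k^{d+1}+\bar wA,\qquad\rho'\ge K^{d+1}-\bar wB.
\]
The first two inequalities give $\rho'\ge k^{d+1}+A$. The last two give $(A+B)\rho'\ge Bk^{d+1}+AK^{d+1}$. Proposition~\ref{prop:lp} completes the proof.
\end{proof}

\section{General Delay Functions}

One might hope that for every class of delays, the worst population is a uniform one. This is false, even for the multiples of a single affine function.

\begin{example}\label{ex:general}
Let $\mathcal B=\{x+100\}$. Suppose first that all players have the same level $a$. Give each the weight $w=\max\{1,3/(2+2a)\}\le\frac32$, and put $p=w(1+a)\in[\frac32,2]$. For $y\ge1$, the left side of \eqref{eq:simple} is
\[
(1-p)x^2+(py+100-101w+p)x+101wy\le\frac{(py+1)^2}{4(p-1)}+151.5\,y\le\frac98y^2+153.5\,y.
\]
This is at most $1.54\,y(y+100)$. So every uniform population, of any size, has price of anarchy at most $1.54$.

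Now take $x=3m$ selfish players and $y=2m$ players of level $1$. In any certificate, the altruists have $w_i\ge1$ (take $S=\{i\}$, $O=\emptyset$). The selfish players have $w_i\le\rho$ (take $S=\emptyset$, $O=\{i\}$). With $S$ the selfish players and $O$ the altruists, \eqref{eq:cert} then gives
\[
\rho\ge\frac{x(x+100)+y(2x+101)}{x(x+100)+y(y+100)}\longrightarrow\frac{21}{13}>1.61\qquad(m\to\infty).
\]
\end{example}

\section{Conclusions and Future Work}

For linear and polynomial delays, the growth of the worst-case price of anarchy comes from the most altruistic players, and not from the spread of the altruism levels. For linear delays we have the exact value for every vector with $n\ge3$ entries. For $d\ge2$, our closed form is exact when the largest level occurs at least $k+2$ times. For the remaining vectors it is an upper bound, and we know the exact value only as the linear program of Proposition~\ref{prop:lp}. It would be interesting to know whether only the $k+2$ largest levels matter, as they do for $d=1$.

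Example~\ref{ex:general} raises the question of which classes of delay functions have a uniform worst case. We have also not addressed the price of stability under non-uniform altruism.

\end{document}
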